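\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Decent actions over algebraic varieties and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finitely generated group act on a restricted product of sets, with every
element fixing a point. We show that the group has a fixed point over each
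infinite orbit of the index set in three situations: when it permutes the indices
through an algebraic group action over any field, through automorphisms of any
variety in characteristic zero, or through any action of a virtually solvable
group. This extends to all dimensions the theorems on decent actions of
Lonjou--Przytycki--Urech for $\PP^1$ and of Karpinski for $\PP^2$, and answers
Karpinski's question on solvable groups. The statement fails for elementary
amenable groups. We give an application to cube complexes of infinite dimension.
\end{abstract}

\maketitle

\section{Introduction}

A lemma of Serre \cite[I.6.5]{Se} says that a finitely generated group of
automorphisms of a tree fixes a point as soon as each of its elements does. This
paper is about the behavior of that property under infinite restricted products.
The outcome depends on how the group permutes the factors. We treat two kinds of
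permutation actions, algebraic and solvable, by one criterion involving the orbits
of products $b^na^m$.

\subsection{Restricted products over algebraic varieties}

An action is \emph{purely elliptic} if every element of the group has a fixed
point. Following Lonjou--Przytycki--Urech \cite{LPU}, an action is \emph{decent}
if
\begin{itemize}
\item every subgroup with a finite orbit has a fixed point, and
\item every finitely generated, purely elliptic subgroup has a fixed point.
\end{itemize}
Let $G_0$ be a group acting on a set $X_0$ with a base point $x_0$, and let $H$ be
a group acting on a set $P$. The \emph{restricted product} $X_0^{\oplus P}$ is the
set of maps $P\to X_0$ which take the value $x_0$ outside a finite set. The wreath
product $G_0^P\rtimes H$ acts on $X_0^P$, and we write $G^{\oplus}$ for the
subgroup preserving $X_0^{\oplus P}$. We say that the action of $H$ on $P$
\emph{preserves decency} if $G^\oplus$ acts decently on $X_0^{\oplus P}$ whenever
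$G_0$ acts decently on $X_0$.

By a variety we mean a separated scheme of finite type over a field. Our first
result is the following.

\begin{thm}\label{thm:var}
Let $V$ be a variety over a field $k$. The action of $H$ on $V(k)$ preserves
decency in each of the following cases:
\begin{enumerate}
\item $H$ is the group of $k$-points of an algebraic group acting on $V$;
\item $H=\Aut(V)$ and $k$ has characteristic zero.
\end{enumerate}
In particular, the action of $\PGL_{n+1}(k)$ on $\PP^n(k)$ preserves decency for
every $n$ and every field $k$.
\end{thm}

For $\PP^1$ this is \cite[Th.\,1.10]{LPU}. It is the main step in the solution
given there to Favre's question on finitely generated groups of algebraic elements
of the plane Cremona group. The case of $\PP^2$ was obtained recently by Karpinski
\cite{K}. His proof uses very proximal elements when they exist, and otherwise
finds a finite orbit and reduces to $\PP^1$.

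In case (2) the variety need not be smooth or projective, and $\Aut(V)$ need not
be linear. For instance, the theorem applies to all polynomial automorphisms of
affine space. We do not treat general automorphism groups in positive
characteristic.

\subsection{Solvable groups}

Our second result makes an assumption on $H$ only.

\begin{thm}\label{thm:solv}
Every action of a virtually solvable group on a set preserves decency.
\end{thm}

For abelian groups this was proved in \cite[Lem.\,4.7]{LPU} under an assumption on
finite orbits. Karpinski \cite{K}, using an argument of Cornulier, proved it for
virtually nilpotent groups, and left the virtually solvable case open
\cite[\S\,1]{K}. Theorem~\ref{thm:solv} settles that case. It does not extend to
elementary amenable groups:

\begin{prop}\label{prop:example}
There is a two-generated, (locally finite)-by-cyclic group with an action that
does not preserve decency.
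\end{prop}

Since such a group is a quotient of a free group, the hypothesis of
Theorem~\ref{thm:var}.(1) cannot be weakened to the linearity of $H$.

\subsection{Cube complexes of infinite dimension}

In both theorems, the decency of the fibers is used only over the \emph{finite}
orbits in $P$. Over infinite orbits we find a fixed point with no assumption on
the fibers (Propositions \ref{prop:zero}, \ref{prop:alg} and~\ref{prop:solv}).
This has the following consequence.

\begin{cor}\label{cor:cube}
Let $\Gamma$ be a finitely generated group acting by automorphisms on a
$\mathrm{CAT}(0)$ cube complex, possibly with infinite-dimensional cubes. Assume
that either
\begin{enumerate}
\item $\Gamma$ is virtually solvable, or
\item $\Gamma\subset\GL_d(k)$ for some field $k$, and every hyperplane stabilizer
of infinite index has a Zariski closure of smaller dimension than that of
$\Gamma$.
\end{enumerate}
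If every element of $\Gamma$ has bounded orbits for the combinatorial metric, then
so does $\Gamma$.
\end{cor}

The conclusion holds for all finitely generated groups when the complex is
finite-dimensional, by Sageev \cite{Sa}, and more generally when it has no
infinite cubes, by Genevois--Lonjou--Urech \cite{GLU}. It fails in general: see
for instance Osajda's actions of Burnside groups \cite{O}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains some reductions and the fixed point criterion.
In Section~\ref{sec:var} we prove Theorem~\ref{thm:var}, using $p$-adic flows in
characteristic zero and heights in positive characteristic. Section~\ref{sec:solv}
is devoted to Theorem~\ref{thm:solv} and Proposition~\ref{prop:example}, and
Section~\ref{sec:cube} to Corollary~\ref{cor:cube}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $\Gamma$ is a finitely generated group. Its actions are not
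assumed to be faithful.

\subsection{Restricted products}

Let $E\to P$ be an equivariant surjection of $\Gamma$-sets. The group $\Gamma$
acts on its sections by $(\gamma x)(q)=\gamma\cdot x(\gamma^{-1}q)$. Suppose that
$s_0$ is a section which differs from each of its translates at only finitely many
points. The set $X$ of sections which agree with $s_0$ outside a finite set is
then $\Gamma$-invariant. We call the $\Gamma$-set $X$ a \emph{restricted product
over $P$}. For a subgroup $\Gamma$ of $G^\oplus$ we recover $X_0^{\oplus P}$ by
taking $E=P\times X_0$.

If $O\subset P$ is invariant under a subgroup, then restriction of sections maps
$X$ onto a restricted product $X_O$ over $O$, equivariantly for that subgroup. In
particular, pure ellipticity passes from $X$ to $X_O$.

\begin{lem}\label{lem:basic}
Let $X$ be a restricted product over $P$.
\begin{enumerate}
\item If a subgroup $\Lambda$ of $\Gamma$ fixes $x,y\in X$, then $x(q)=y(q)$ for
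every $q\in P$ whose $\Lambda$-orbit is infinite.
\item If $\Gamma$ fixes a point of $X_O$ for every $\Gamma$-orbit $O\subset P$,
then it fixes a point of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set where $x$ and $y$ differ is finite and $\Lambda$-invariant.

(2) Since $\Gamma$ is finitely generated, $s_0$ is invariant over all but finitely
many orbits. Replace it by a fixed section over each remaining orbit.
\end{proof}

Suppose that $a\in\Gamma$ fixes some $x\in X$ and that $\langle a\rangle q$ is
infinite. By Lemma~\ref{lem:basic}.(1), the value $x(q)$ depends only on $a$ and
$q$, as was observed in \cite[\S\,2.1]{K}. We denote it by $x_a(q)$. It satisfies
\begin{equation}\label{eq:equiv}
x_{\gamma a\gamma^{-1}}(\gamma q)=\gamma\cdot x_a(q)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\subsection{Property (S)}

\begin{defi}
An infinite transitive $\Gamma$-set $P$ has \emph{property} (S) (for `Serre') if
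every purely elliptic action of $\Gamma$ on a restricted product over $P$ has a
fixed point.
\end{defi}

Because the fibers are arbitrary, this property is easy to transfer from one
action to another.

\begin{lem}\label{lem:reduce}
An infinite transitive $\Gamma$-set $P$ has property {\rm(S)} in each of the
following cases:
\begin{enumerate}
\item it maps equivariantly onto an infinite $\Gamma$-set with property {\rm(S)};
\item for some finite-index subgroup $\Gamma'$ of $\Gamma$, some $\Gamma'$-orbit
in $P$ has property {\rm(S)}.
\end{enumerate}
\end{lem}

Note that in (2) all $\Gamma'$-orbits are infinite.

\begin{proof}
Let $X$ be a purely elliptic restricted product over $P$.

(1) Let $f:P\to P'$ be the map. Then $X$ is also a restricted product over $P'$:
the fiber over $q'$ is the set of restrictions to $f^{-1}(q')$ of elements of $X$.

(2) Let $\Gamma''\subset\Gamma'$ be a finite-index normal subgroup of $\Gamma$. It
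has a fixed section over one of its orbits. Its orbits are finite in number and
are permuted transitively by $\Gamma$, so it has a fixed section over each of
them, hence a fixed point in $X$. This point is unique by
Lemma~\ref{lem:basic}.(1), and is therefore fixed by $\Gamma$.
\end{proof}

\begin{lem}\label{lem:decent}
Let $H$ act on $P$. Suppose that for every finitely generated group $\Gamma$ and
every homomorphism $\Gamma\to H$, all infinite $\Gamma$-orbits in $P$ have
property {\rm(S)}. Then the action of $H$ on $P$ preserves decency.
\end{lem}

\begin{proof}
Let $G_0$ act decently on $X_0$. By \cite[Lem.\,4.2]{LPU}, the first condition in
the definition of decency passes from $G_0$ to $G^\oplus$, for any action of $H$
on $P$.

For the second condition, let $\Gamma\subset G^\oplus$ be finitely generated and
purely elliptic. By Lemma~\ref{lem:basic}.(2) it is enough to find a fixed section
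over each orbit $\Gamma q$. Infinite orbits are covered by the hypothesis. If
$\Gamma q$ is finite, then the stabilizer of $q$ is finitely generated. It acts
purely elliptically on the fiber over $q$, through a subgroup of $G_0$, and so
fixes a point $\xi$ of that fiber. Then $\gamma q\mapsto\gamma\xi$ is a fixed
section over $\Gamma q$.
\end{proof}

\subsection{A criterion for the existence of a fixed point}

Let $a,b\in\Gamma$ and $q\in P$. The \emph{zigzag} of $(a,b)$ through $q$ is the
sequence $(q_j)_{j\in\ZZ}$ defined by
\[
q_0=q,\qquad q_{j+1}=aq_j\ \text{ for $j$ even},\qquad q_{j+1}=bq_j\ \text{ for $j$ odd}.
\]

\begin{defi}
The pair $(a,b)$ \emph{escapes from $q$} if for every finite subset $F$ of $P$
there exist $m,n\in\ZZ$ such that the zigzag of $(a^m,b^n)$ through $q$ satisfies
$q_j\notin F$ for all $j\neq0$.
\end{defi}

The next lemma is a version, for two elements, of the persistent fibre argument of
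\cite[\S\,4.1]{LPU}.

\begin{lem}\label{lem:zigzag}
Let $X$ be a purely elliptic restricted product over $P$. If $a$ fixes $x\in X$,
if $b$ fixes $y\in X$, and if $(a,b)$ escapes from $q$, then $x(q)=y(q)$.
\end{lem}

\begin{proof}
Let $F$ consist of $q$ and the points where $x$ and $y$ differ. Choose $m,n$ as in
the definition, and let $z\in X$ be a fixed point of $g:=b^na^m$. The points
$g^iq=q_{2i}$ are pairwise distinct, since $q_{2i}\neq q$ for $i\ne0$.

The sections $x$ and $y$ agree at $q_j$ for all $j\neq0$. Hence for $i\geq0$,
\[
g\cdot x(q_{2i})=b^n\cdot x(q_{2i+1})=b^n\cdot y(q_{2i+1})=y(q_{2i+2})=x(q_{2i+2}).
\]
Thus $x(g^iq)=g^i\cdot x(q)$ for all $i\geq0$. The section $z$ satisfies the same
identity, and agrees with $x$ at $g^iq$ for large $i$. Therefore $z(q)=x(q)$.
Similarly, for $i\leq0$,
\[
g^{-1}\cdot y(q_{2i})=a^{-m}\cdot y(q_{2i-1})=a^{-m}\cdot x(q_{2i-1})=x(q_{2i-2})=y(q_{2i-2}),
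\]
which gives $z(q)=y(q)$.
\end{proof}

We shall assemble the values $x_a(q)$ as follows.

\begin{lem}\label{lem:glue}
Let $X$ be a purely elliptic restricted product over $P$. Suppose that for each
$q\in P$ we are given a set $\cT(q)$ of elements $a\in\Gamma$ with
$\langle a\rangle q$ infinite, such that
\begin{enumerate}
\item[(a)] $\cT(\gamma q)=\gamma\cT(q)\gamma^{-1}$ for all $\gamma\in\Gamma$;
\item[(b)] some finite subset $S$ of $\Gamma$ meets every $\cT(q)$;
\item[(c)] $x_a(q)=x_b(q)$ for all $a,b\in\cT(q)$.
\end{enumerate}
Then $\Gamma$ fixes a point of $X$.
\end{lem}

\begin{proof}
By (b) and (c), we may define a section by $x(q):=x_a(q)$ for $a\in\cT(q)$. It is
invariant by (a) and \eqref{eq:equiv}. Choose a fixed point in $X$ for each
element of $S$. At every point of $P$, the section $x$ agrees with one of these
finitely many sections. Hence $x\in X$.
\end{proof}

\section{Actions on algebraic varieties}\label{sec:var}

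By Lemma~\ref{lem:decent}, Theorem~\ref{thm:var} follows from the next two
statements. In both we may and do assume that $k$ is algebraically closed.

\begin{prop}\label{prop:zero}
Let $\Gamma$ act by automorphisms on a variety $V$ over a field $k$ of
characteristic zero. Then every infinite orbit in $V(k)$ has property {\rm(S)}.
\end{prop}

\begin{prop}\label{prop:alg}
Let $G$ be an algebraic group acting on a variety $V$ over any field $k$, and let
$\Gamma\to G(k)$ be a homomorphism. Then every infinite $\Gamma$-orbit in $V(k)$
has property {\rm(S)}.
\end{prop}

\subsection{$p$-adic flows}

We write $\ZZ_p\langle y\rangle$ for the ring of power series in
$y=(y_1,\dots,y_d)$ with coefficients in $\ZZ_p$ tending to $0$, and we give
$\QQ_p^d$ the maximum norm. The following is the usual starting point of the
$p$-adic method of Bass--Lubotzky \cite{BL}, Bell \cite{Be} and Cantat--Xie
\cite{CX}. We include the argument.

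\begin{fact}\label{fact:coord}
In the setting of Proposition~\ref{prop:zero}, let $o\in V(k)$. There exist a
prime $p\geq3$, a finite-index subgroup $\Gamma'$ of $\Gamma$, and an injection of
$\Gamma'o$ into some $\ZZ_p^d$, such that every element of $\Gamma'$ acts on
$\Gamma'o$ as the restriction of a map $f\in\ZZ_p\langle y\rangle^d$ with
$f\equiv y \pmod p$.
\end{fact}

\begin{proof}
Replace $V$ by the reduced Zariski closure of $\Gamma o$. The smooth locus is
open, dense and invariant, so it contains $\Gamma o$, and we may assume that $V$
is smooth. There is a finitely generated subring $R$ of $k$ over which $V$ has a
smooth separated model, and over which $o$, the generators of $\Gamma$ and their
inverses are defined. The relations of $\Gamma$ hold on the model because they
hold on its generic fiber. By \cite{Ca}, the ring $R$ embeds in $\ZZ_p$ for some
prime $p\geq3$. Thus $\Gamma o$ embeds equivariantly in $V(\ZZ_p)$.

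Let $\Gamma'$ be the finite-index subgroup of elements which fix $o$ modulo $p^2$
and act trivially on the tangent space at $o$ modulo $p$. Formal coordinates along
$o$ identify the points congruent to $o$ modulo $p$ with $(p\ZZ_p)^d$. An element
of $\Gamma'$ acts on them by a $d$-tuple $F$ of power series over $\ZZ_p$, with
$F(0)\equiv0\pmod{p^2}$ and $DF(0)\equiv\mathrm{id}\pmod p$. The rescaled map
$f(y)=p^{-1}F(py)$ has the required form.
\end{proof}

\begin{fact}[Bell \cite{Be}, Poonen \cite{P}]\label{fact:flow}
Let $p\geq3$ and let $f\in\ZZ_p\langle y\rangle^d$ satisfy $f\equiv y\pmod p$.
There exists $\Phi\in\ZZ_p\langle s,y\rangle^d$ such that $\Phi(n,y)=f^n(y)$ for
all integers $n\geq0$.
\end{fact}

By continuity, $\Phi(s+s',y)=\Phi(s,\Phi(s',y))$ for all $s,s'\in\ZZ_p$. In
particular $f$ is bijective and $\Phi(n,\cdot)=f^n$ for all $n\in\ZZ$. Set
$v_f(y):=\partial_s\Phi(0,y)$. Since $\Phi$ has integral coefficients, for
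$q,y\in\ZZ_p^d$ and $n\in\ZZ$ we have
\begin{equation}\label{eq:taylor}
\|f^n(y)-y-n\,v_f(q)\|\leq\varepsilon^2
\quad\text{whenever } |n|_p\leq\varepsilon\text{ and }\|y-q\|\leq\varepsilon .
\end{equation}
We also have $\|f^n(y)-y\|\leq|n|_p$ for all $y$.

\begin{lem}\label{lem:moved}
In the setting of Fact~\ref{fact:flow}, if $f(q)\neq q$, then the $f$-orbit of $q$
is infinite and $v_f(q)\neq0$.
\end{lem}

\begin{proof}
The series $\Phi(s,q)-q$ is nonzero, so it has finitely many zeros in $\ZZ_p$ by
Strassmann's theorem. Hence $q$ is not periodic. The flow relation gives
$\partial_s\Phi(s,q)=D_y\Phi(s,q)\,v_f(q)$. If $v_f(q)$ were zero, then
$\Phi(s,q)$ would be constant in $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}}

By Lemma~\ref{lem:reduce}.(2), we may assume that $\Gamma=\Gamma'$ in
Fact~\ref{fact:coord}, so that the orbit $P$ lies in $\ZZ_p^d$. Let $\cT(q)$ be
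the set of elements of $\Gamma$ that do not fix $q$. By Lemma~\ref{lem:moved}, the
orbit of $q$ under each of them is infinite. Condition (a) of Lemma~\ref{lem:glue}
is clear, and (b) holds for any finite generating set. By Lemma~\ref{lem:zigzag},
it remains to show that any pair $a,b\in\cT(q)$ escapes from $q$.

Let $u,v\in\QQ_p^d\smallsetminus\{0\}$ be the values at $q$ of the vector fields
associated with $a$ and $b$. We claim that there exist nonzero integers $m_0,n_0$
and a linear form $\lambda$ on $\QQ_p^d$ such that
\begin{equation}\label{eq:choice}
w:=m_0u+n_0v\neq0\qquad\text{and}\qquad|\lambda(w)|_p<|\lambda(m_0u)|_p .
\end{equation}
If $u$ and $v$ are independent, take $m_0=n_0=1$ and a form with $\lambda(u+v)=0$
and $\lambda(u)\neq0$. If $v=cu$ with $c\in\QQ_p^*$, take any form with
$\lambda(u)\neq0$, and use the density of $\QQ$ in $\QQ_p$ to arrange that
$0<|m_0/n_0+c|_p<|c|_p$.

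Let $e$ be a large integer and $\varepsilon:=p^{-e}$. Consider the zigzag $(q_j)$
of $(a^m,b^n)$ through $q$, where $m=p^em_0$ and $n=p^en_0$. Each step has length
at most $\varepsilon$, so by the ultrametric inequality the whole zigzag lies in
the ball of radius $\varepsilon$ around $q$. We may therefore sum the estimates
\eqref{eq:taylor} along it. For all $i\in\ZZ$ we obtain
\[
\|q_{2i}-q-ip^ew\|\leq\varepsilon^2,\qquad
\|q_{2i+1}-q-ip^ew-p^em_0u\|\leq\varepsilon^2 .
\]
For large $e$, the second estimate and \eqref{eq:choice} give
$|\lambda(q_{2i+1}-q)|_p=\varepsilon\,|\lambda(m_0u)|_p\neq0$ for all $i$. The
first estimate gives $q_2\neq q$, so that $q_{2i}\neq q$ for all $i\neq0$ by
Lemma~\ref{lem:moved} applied to $b^na^m$. Thus the zigzag never returns to $q$.
Finally, for large $e$ the ball contains no point of a given finite set other than
$q$. Hence $(a,b)$ escapes from $q$. \qed

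\subsection{Heights in positive characteristic}

In positive characteristic there are no flows to use, and we make the zigzag
escape by increasing its height.

\begin{fact}[{see \cite[\S\,1.4]{BG}}]\label{fact:places}
Let $k_0$ be an infinite, finitely generated extension of $\FF_p$. There is a
family of non-Archimedean absolute values $|\cdot|_\nu$ on $k_0$, indexed by the
prime divisors of a normal projective model, with the following properties for
every $c\in k_0^*$:
\begin{itemize}
\item $|c|_\nu=1$ for all but finitely many $\nu$, and $\prod_\nu|c|_\nu=1$;
\item if $c$ is not a root of unity, then $|c|_\nu>1$ for some $\nu$.
\end{itemize}
\end{fact}

For a nonzero $w\in k_0^d$ we set $\|w\|_\nu:=\max_i|w_i|_\nu$ and
$h(w):=\prod_\nu\|w\|_\nu$. By the product formula, $h$ is a function on
$\PP^{d-1}(k_0)$.

We call a vector, or a point of projective space, \emph{generic} if all its
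coordinates are nonzero. We call an invertible matrix \emph{generic} if all the
principal minors of the matrix and of its inverse are nonzero. The following
estimate is the cone argument for products of proximal maps, as in Tits \cite{T}
and Abels--Margulis--Soifer \cite{AMS}, applied at all places at once. Dominant
eigenspaces of any dimension are allowed.

\begin{lem}\label{lem:height}
Let $t=\mathrm{diag}(\lambda_1,\dots,\lambda_d)\in\GL_d(k_0)$ have infinite order
in $\PGL_d(k_0)$. Let $g\in\GL_d(k_0)$ and $w\in k_0^d$ be generic. There exist
$c>0$ and $\theta>1$ such that for all large $m$, all $j\geq1$ and all choices of
signs,
\[
h\big(t^mg^{\pm1}t^m\cdots g^{\pm1}t^mw\big)\geq(c\,\theta^m)^j,
\]
where $t^m$ occurs $j$ times.
\end{lem}

\begin{proof}
Set $r_\nu:=\max_i|\lambda_i|_\nu$ and $\theta:=\prod_\nu r_\nu$. The product
formula gives $\theta=\prod_\nu\max_i|\lambda_i/\lambda_1|_\nu$. Some ratio
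$\lambda_i/\lambda_1$ is not a root of unity, so $\theta>1$.

Let $w^{(j)}$ be the vector in the statement. For all but finitely many $\nu$, the
matrices $t$ and $g$ preserve $\|\cdot\|_\nu$ and $\|w\|_\nu=1$. For such $\nu$ we
have $\|w^{(j)}\|_\nu=1=r_\nu$.

Fix one of the remaining $\nu$ and drop it from the notation. Let
$I:=\{i:|\lambda_i|=r\}$. Write vectors as $u=(u',u'')$, where $u'$ collects the
coordinates in $I$ and $u''$ the others, if there are any. The $I\times I$ blocks
of $g$ and $g^{-1}$ are invertible. Hence there exist $\delta,\kappa\in(0,1)$ such
that every $u$ in the cone $\mathcal C:=\{\|u''\|\leq\delta\|u'\|\}$ satisfies
\[
\|(g^{\pm1}u)'\|\geq\kappa\|u\|\qquad\text{and}\qquad\|g^{\pm1}u\|\leq\kappa^{-1}\|u\|.
\]
Since $w'\neq0$, we may also assume that $\|w'\|\geq\kappa$. The matrix $t^m$
multiplies $\|u'\|$ by exactly $r^m$, and $\|u''\|$ by at most $r_1^m$ for some
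$r_1<r$. So for large $m$, the vector $t^mw$ lies in $\mathcal C$ and has norm at
least $\kappa r^m$, and the maps $t^mg^{\pm1}$ send $\mathcal C$ into itself and
multiply norms on $\mathcal C$ by at least $\kappa r^m$. Therefore
$\|w^{(j)}\|\geq(\kappa r^m)^j$. We conclude by taking the product over $\nu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alg}}

By Proposition~\ref{prop:zero}, we may assume that $k$ has characteristic $p>0$.
Let $P$ be the orbit. We replace $G$ by the reduced Zariski closure of the image
of $\Gamma$, and by Lemma~\ref{lem:reduce}.(2) we may assume that $G$ is
connected. Then finitely many nonempty Zariski-open subsets of $G$ always have a
common point in the image of $\Gamma$.

We first reduce to a projective space. Let $K\neq G$ be the stabilizer of a point
of $P$ and let $Z$ be the center of $G$, both with their reduced structure. If
$KZ=G$, then $K$ contains the commutator subgroup, so $\Gamma$ acts on $P$ through
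an abelian group. This case is covered by Proposition~\ref{prop:solv} below, whose
proof is independent of the present section. Otherwise $KZ/Z$ is a proper closed
subgroup of $G/Z$, which is affine by \cite{R}. By Chevalley's theorem
\cite[Th.\,5.1]{Bo}, the group $KZ$ is the stabilizer of a line in a linear
representation of $G$. The $\Gamma$-orbit of this line is infinite, because $G$ is
connected and does not fix it. By Lemma~\ref{lem:reduce}.(1), we may thus assume
that $G\subset\GL_d$ and $P\subset\PP^{d-1}(k)$. Passing to a subspace, we may
also assume that $P$ spans $k^d$.

A finitely generated linear torsion group is finite, over any field
\cite[Ch.\,4]{W}. Hence some $t\in\Gamma$ has infinite order in $\PGL_d(k)$.
Replacing $t$ by $t^{p^e}$ for large $e$ makes it diagonalizable, and we choose
coordinates in which it is diagonal. The matrices of $\Gamma$ and the points of
$P$ are then defined over a finitely generated field $k_0$. Set
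\[
\cT(q):=\{\alpha t\alpha^{-1}\ :\ \alpha\in\Gamma,\ \alpha^{-1}q\text{ is generic}\}.
\]
A generic point has an infinite $\langle t\rangle$-orbit, and condition (a) of
Lemma~\ref{lem:glue} is clear.

Let us check (b). Fix $q\in P$. Since $P$ spans $k^d$, the nonvanishing of any one
coordinate of $\alpha^{-1}q$ is a nonempty open condition on $\alpha\in G$. So
$\alpha^{-1}q$ is generic for some $\alpha\in\Gamma$. In other words, $P$ is
covered by the $\Gamma$-translates of the open set of generic points. As the
Zariski topology on $P$ is Noetherian, finitely many translates suffice.

Let us check (c). Consider $a=\alpha t\alpha^{-1}$ and $b=\beta t\beta^{-1}$, where
$\alpha^{-1}q$ and $\beta^{-1}q$ are generic. There exists $\gamma\in\Gamma$ such
that $\gamma^{-1}q$, $\gamma^{-1}\alpha$ and $\gamma^{-1}\beta$ are all generic.
Indeed, these conditions are open, and the last two are nonempty because the
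identity matrix is generic. By comparing each of $a$ and $b$ with
$\gamma t\gamma^{-1}$, we are reduced to the case that $g:=\beta^{-1}\alpha$ is
generic.

Let $(q_j)$ be the zigzag of $(a^m,b^m)$ through $q$. For $j\geq1$, each of $q_j$
and $q_{-j}$ is the image under $\alpha$ or $\beta$ of a point of the form
\[
t^mg^{\pm1}t^m\cdots g^{\pm1}t^m(\alpha^{-1}q),\quad\text{respectively}\quad
t^{-m}g^{\pm1}t^{-m}\cdots g^{\pm1}t^{-m}(\beta^{-1}q).
\]
Let $F\subset P$ be finite. We apply Lemma~\ref{lem:height} to $t$ and to
$t^{-1}$. For large $m$, all the displayed points have greater height than every
point of $\alpha^{-1}F\cup\beta^{-1}F$. Thus $(a,b)$ escapes from $q$, and (c)
follows from Lemma~\ref{lem:zigzag}. Lemma~\ref{lem:glue} completes the proof.
\qed

\section{Actions of solvable groups}\label{sec:solv}

Theorem~\ref{thm:solv} follows from Lemmas \ref{lem:reduce}.(2)
and~\ref{lem:decent} and the next statement.

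\begin{prop}\label{prop:solv}
Let $\Gamma$ act transitively on an infinite set $P$, through a solvable group.
Then
\begin{enumerate}
\item[(i)] some element of $\Gamma$ has an infinite orbit in $P$;
\item[(ii)] $P$ has property {\rm(S)}.
\end{enumerate}
\end{prop}

Assertion (i) belongs to the classical theory of isolators in solvable groups, and
we claim no novelty for it. We prove it together with (ii).

\subsection{Proof of Proposition~\ref{prop:solv}}

We argue by induction on the derived length $\ell$ of the image $H$ of $\Gamma$ in
the symmetric group of $P$. There is nothing to prove for $\ell=0$. Like (ii),
assertion (i) may be checked after either of the reductions of
Lemma~\ref{lem:reduce}.

\subsubsection*{Reduction to affine actions}
Let $A$ be the last nontrivial term of the derived series of $H$. If $A$ has
infinitely many orbits, we apply the induction hypothesis to $A\backslash P$.
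Otherwise, we replace $\Gamma$ by the finite-index subgroup which preserves each
$A$-orbit, and $P$ by one of these orbits.

A transitive abelian permutation group is simply transitive. So $P$ is now an
infinite abelian group, on which $\Gamma$ acts by affine maps, and every
translation is induced by an element of $\Gamma$. The group $L$ of linear parts is
finitely generated and has derived length at most $\ell-1$. By transitivity, the
translation parts of the generators of $\Gamma$ generate $P$ as an $L$-module. All
these properties pass to infinite quotient modules of $P$.

\subsubsection*{The case that $P$ is not a torsion group}
After dividing by the torsion subgroup, we may assume that $P$ is torsion-free.
Then (i) is clear. For every $q$, let $\cT(q)$ be the set of elements of $\Gamma$
which act as nonzero translations. Conditions (a) and (b) of Lemma~\ref{lem:glue}
hold.

Let $a,b\in\cT(q)$ translate by $u,v$. Choose a homomorphism $\varphi:P\to\QQ$
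which vanishes on neither. Given $C>0$, choose $m,n\in\ZZ$ with $m\varphi(u)>C$
and $n\varphi(v)>C$. The zigzag of $(a^m,b^n)$ through $q$ satisfies
$|\varphi(q_j)-\varphi(q)|>C$ for all $j\neq0$. Hence $(a,b)$ escapes from $q$,
and (ii) follows from Lemmas \ref{lem:zigzag} and~\ref{lem:glue}.

\subsubsection*{The case that $P$ is a torsion group}
Being finitely generated as a module, $P$ has finite exponent $N$. It has a finite
filtration whose successive quotients are images of the groups $P/pP$, for primes
$p$ dividing $N$. One of these groups is infinite, so we may assume that $P$ is a
vector space over $\FF_p$. It is infinite and spanned by finitely many $L$-orbits,
so one of these orbits is infinite. The induction hypothesis, applied to $L$,
gives an element $\tau_0\in L$ with an infinite orbit.

For $\tau\in L$, let $P_\tau$ be the subgroup of vectors with finite
$\langle\tau\rangle$-orbit. Make $P$ into a module over $R:=\FF_p[T,T^{-1}]$ by
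letting $T$ act as $\tau$. Proper quotients of $R$ are finite, so $P_\tau$ is the
torsion submodule. For any $\tau\in L$ and $o\in P$, some element of $\Gamma$ has
linear part $\tau$ and fixes $o$. We say that such an element has \emph{type}
$(\tau,o)$. The orbit of $q$ under it is infinite if and only if
$q-o\notin P_\tau$. Since $P_{\tau_0}\neq P$, this proves (i).

Let $X$ be a purely elliptic restricted product over $P$. Let $\cT(q)$ be the set
of elements of some type $(\tau,o)$ with $q-o\notin P_\tau$. Condition (a) of
Lemma~\ref{lem:glue} is clear. For (b), choose $o\notin P_{\tau_0}$, and two
elements of types $(\tau_0,0)$ and $(\tau_0,o)$. Every $\cT(q)$ contains one of
them. We check (c) for $a,b\in\cT(q)$ in three steps.

Suppose first that $a$ and $b$ have a common fixed point in $P$. Then
$\Lambda:=\langle a,b\rangle$ acts on $P$ through a group isomorphic to a subgroup
of $L$, and $O:=\Lambda q$ is infinite. By induction, $\Lambda$ fixes some
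$z\in X_O$. By Lemma~\ref{lem:basic}.(1), we have $x_a(q)=z(q)=x_b(q)$.

Suppose next that $a$ and $b$ have types $(\tau,o)$ and $(\tau,o')$, with the same
$\tau$. The vectors $o-q$ and $o'-q$ have nonzero images in $P\otimes_R\FF_p(T)$.
So there is an $R$-linear map $\varphi:P\to\FF_p(T)$ such that $c:=\varphi(o-q)$
and $c':=\varphi(o'-q)$ are both nonzero. Let $(q_j)$ be the zigzag of $(a^m,b^m)$
through $q$, and set $z_j:=\varphi(q_j-q)$. Then $z_0=0$ and
\[
z_{j+1}=c+T^m(z_j-c)\ \text{ for $j$ even},\qquad
z_{j+1}=c'+T^m(z_j-c')\ \text{ for $j$ odd}.
\]
Choose absolute values $|\cdot|_+$ and $|\cdot|_-$ on $\FF_p(T)$ with
$|T|_+=|T^{-1}|_-=2$. For large $m$, the ultrametric inequality and induction on
$j$ give
\[
|z_j|_+=2^{mj}|c|_+\qquad\text{and}\qquad|z_{-j}|_-=2^{mj}|c'|_-\qquad\text{for all }j\geq1 .
\]
Hence $(a,b)$ escapes from $q$, and $x_a(q)=x_b(q)$ by Lemma~\ref{lem:zigzag}.

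In general, let $\tau,\tau'$ be the linear parts of $a,b$. A group is never the
union of two proper subgroups, so there exists $o\in P$ with
$q-o\notin P_\tau\cup P_{\tau'}$. Let $a'$ and $b'$ have types $(\tau,o)$ and
$(\tau',o)$. They lie in $\cT(q)$, and the first two steps give
\[
x_a(q)=x_{a'}(q)=x_{b'}(q)=x_b(q).
\]
This proves (c), and Lemma~\ref{lem:glue} gives (ii). \qed

\subsection{Elementary amenability is not sufficient}

We now prove Proposition~\ref{prop:example}. It was observed in \cite[\S\,1.2]{LPU}
that the regular action of an infinite, finitely generated torsion group does not
preserve decency. The same argument gives the following.

\begin{lem}\label{lem:lamp}
Let a finitely generated group $H$ act transitively on an infinite set $P$. If
each element of $H$ has only finite orbits, then the action does not preserve
decency.
\end{lem}

\begin{proof}
Let $G_0=\{\pm1\}$ act on $X_0=\{-1,0,1\}$ by multiplication, with base point $1$.
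This action is decent. The subgroup $\Gamma=(\bigoplus_PG_0)\rtimes H$ of
$G^\oplus$ is finitely generated. Given $(f,\gamma)\in\Gamma$, choose a finite
$\gamma$-invariant set containing the support of $f$. The map equal to $0$ on this
set and to $1$ elsewhere is fixed by $(f,\gamma)$. On the other hand, a map fixed
by all of $\Gamma$ vanishes everywhere, and so does not lie in $X_0^{\oplus P}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For $i\geq1$, set $n_i:=i!$ and $C_i:=(\ZZ/6n_i\ZZ)\times\{i\}$. Let $P$ be the
union of the $C_i$, let $D_i:=C_1\cup\dots\cup C_i$, and let $t$ be the
permutation $(x,i)\mapsto(x+1,i)$. For a set of integers $B\subset[-n_i,2n_i]$,
let $s_i(B)$ be the product of the transpositions
\[
(x,i)\longleftrightarrow(3n_{i+1}+x,\,i+1),\qquad x\in B .
\]
Permutations $s_i(B)$ with different indices $i$ have disjoint supports. Moreover
$s_i(B)s_i(B')=s_i(B\sd B')$, and $t^js_i(B)t^{-j}=s_i(B+j)$ whenever both sides
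are defined. Let
\[
s:=\prod_{i\geq1}s_i(\{0,n_i\})\qquad\text{and}\qquad H:=\langle s,t\rangle .
\]
The group $H$ acts transitively on $P$.

Let $W_r$ be the group generated by the $t^jst^{-j}$ with $|j|\leq r$, and choose
$i_0$ with $n_{i_0}>r$. Every $w\in W_r$ has the form
\begin{equation}\label{eq:w}
w=w_0\prod_{i\geq i_0}s_i\big(J\sd(J+n_i)\big).
\end{equation}
Here $J\subset[-r,r]$, and $w_0$ is supported in $D_{i_0}$, away from the supports
of all the $s_i(B)$ with $i\geq i_0$. Indeed, the generators have this form, and
it is preserved under products. In particular $W_r$ is finite. The union of the
$W_r$ is the normal closure of $s$, so $H$ is (locally finite)-by-cyclic.

By Lemma~\ref{lem:lamp}, it remains to show that every $g\in H$ has only finite
orbits. Write $g=wt^m$ with $w$ as in \eqref{eq:w}. The case $m=0$ is clear, and
up to inverting $g$ we may assume that $m>0$. Let $i\geq\max(i_0,m,2)$, so that
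$m$ divides $n_i$. Set
\[
B:=J\sd(J+m)\sd\cdots\sd(J+n_i-m)\qquad\text{and}\qquad\sigma:=s_i(B).
\]
Then $B\sd(B+m)=J\sd(J+n_i)$, and $\sigma$ commutes with $w$. Hence
\[
\sigma g\sigma=w\,s_i(B)\,s_i(B+m)\,t^m=w\,s_i\big(J\sd(J+n_i)\big)\,t^m .
\]
On the right, the factor of index $i$ in \eqref{eq:w} cancels. It was the only
factor that moved points between $D_i$ and its complement. Thus $\sigma g\sigma$
preserves $D_i$, and $g$ preserves the finite set $\sigma(D_i)$, which contains
$D_{i-1}$. As $i$ is arbitrarily large, all orbits of $g$ are finite.
\end{proof}

\section{Cube complexes}\label{sec:cube}

We shall use the following standard fact.

\begin{fact}[Brailovsky--Pasechnik--Praeger \cite{BPP}]\label{fact:bpp}
Let a group $\Lambda$ act on a set $P$, and let $A\subset P$ satisfy
$\sup_{\gamma\in\Lambda}|A\sd\gamma A|<\infty$. Then there is a
$\Lambda$-invariant subset $A'$ of $P$ such that $A\sd A'$ is finite.
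\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Let $P$ be the set of half-spaces of the complex. Fix a vertex $v$, and let $A$ be
the set of half-spaces containing $v$. Then $|A\sd\gamma A|=2d(v,\gamma v)$ for
all $\gamma\in\Gamma$. Let $X$ be the set of subsets of $P$ that differ from $A$
by a finite set. It is a restricted product over $P$ with fibers $\{0,1\}$, and it
is purely elliptic by Fact~\ref{fact:bpp} applied to cyclic subgroups.

Every infinite orbit $\Gamma/K$ in $P$ has property (S). In case (1) this follows
from Proposition~\ref{prop:solv} and Lemma~\ref{lem:reduce}.(2). In case (2), the
Zariski closures satisfy $\dim\overline K<\dim\overline\Gamma$. So the natural map
from $\Gamma/K$ to the variety $\overline\Gamma/\overline K$ has infinite image,
and we apply Proposition~\ref{prop:alg} and Lemma~\ref{lem:reduce}.(1). Over a
finite orbit, the empty set is a fixed point.

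By Lemma~\ref{lem:basic}.(2), the group $\Gamma$ fixes some $A'\in X$. Therefore
$d(v,\gamma v)\leq|A\sd A'|$ for all $\gamma\in\Gamma$.
\end{proof}

\end{document}
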